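# A short proof of the existence of hybrid quadrature domains for the Helmholtz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kow, Salo and Shahgholian proved that a concentrated measure has a hybrid quadrature domain for the Helmholtz equation at small wave numbers. We prove their theorem using one barrier, two elementary variations and one blow-up lemma. Rearrangement, the classification of radial minimisers, and the Alt–Caffarelli nondegeneracy, density and representation theorems are not needed. We also enlarge the range of wave numbers and correct the detailed statement of the theorem.

## 1. Introduction

Let $n\ge2$, $k>0$ and $L=\Delta+k^2$. Write $\mathcal H=\mathcal H^{n-1}$, and let $j$ be the first positive zero of $J_{(n-2)/2}$. A fundamental solution is any $\Psi$ with $-L\Psi=\delta_0$. For densities $g,h\ge0$ put
$$\sigma_D=h\chi_D\,dx+g\,\mathcal H\lfloor\partial D .$$
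A bounded open set $D\supset\operatorname{supp}\mu$ with $\mathcal H(\partial D)<\infty$ is a *hybrid $k$-quadrature domain* for $\mu$ if, for every $\Psi$, the potential $\Psi*\sigma_D$ is defined and equals $\Psi*\mu$ at every point of $\mathbb R^n\setminus D$.

Let $\varphi$ be the entire radial solution of $L\varphi=0$ with $\varphi(0)=1$. It is positive and radially decreasing in $B_{j/k}$. Put
$$V(r)=\int_{B_r}\varphi=(2\pi r/k)^{n/2}J_{n/2}(kr).$$
Solutions of $Lw=0$ have the mean value property $\int_{B_r(x)}w=V(r)w(x)$.

### Known results

For $k=0$, existence is due to Gustafsson and Shahgholian [GS], building on Alt and Caffarelli [AC]. For $k>0$ and $g=0$, partial balayage was developed by Kow, Larson, Salo and Shahgholian [KLSS] and strengthened by Gardiner and Sjödin [GaS]. The hybrid case with $k>0$ is the main theorem of Kow, Salo and Shahgholian [KSS, Theorem 1.5, detailed as Theorem 7.6]. I know of no other proof of it. References to [KSS] follow the arXiv version.

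### The theorem

Let $g,h$ be bounded Borel functions on $B_R$ with $g\ge0$ and $0<b\le h\le b_0$. Assume one of the following.

- **(G1)** $g$ is continuous and positive.
- **(G2)** $g^2\in W^{1,1}(B_R)$, and for some $\alpha\in(0,1]$ the function $g$ is $C^\alpha$ near $Z=B_R\cap\partial\{g>0\}$, with $\mathcal H^{n-1+\alpha}(Z)=0$.

Condition (G2) is that of [KSS]. So that $g\,\mathcal H\lfloor\partial D$ has a meaning, $g^2$ is taken to be its precise representative. Thus $\mathcal H$-almost every point is a Lebesgue point of $g^2$.

**Theorem 1.** *There is a dimensional constant $C_n$ with the following property. Let $0<3\varepsilon<R<j/k$, and let $\mu\ge0$ be a measure on $\overline B_\varepsilon$ whose mass $M$ satisfies*
$$C_n\Big(b_0\varepsilon^n+\varepsilon^{n-1}\sup_{B_{3\varepsilon}}g\Big)<M<b\,V(R-\varepsilon).\tag{1}$$
*Then there is a Lipschitz function $u\ge0$ such that $D=\{u>0\}$ is connected, $\overline B_{2\varepsilon}\subset D\Subset B_R$, and the following hold.*

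**(a)** *The measure $\sigma_D$ is finite, and $Lu=\sigma_D-m$ for a bounded $m\ge0$ supported in $\overline B_{2\varepsilon}$. For every $\Psi$, the integral $\Psi*\sigma_D$ converges absolutely everywhere and equals $\Psi*\mu$ on $\mathbb R^n\setminus D$.*

**(b)** *If $g$ is locally bounded away from zero, or if $g\in C^{1,1}$ and $h$ is Lipschitz, then $\mathcal H(\partial D)<\infty$. Hence $D$ is a hybrid $k$-quadrature domain.*

**(c)** *If $g$ is positive and Hölder continuous, then $\partial_{\rm red}D$ is locally $C^{1,\alpha'}$ for some $\alpha'>0$, and $\mathcal H(\partial D\setminus\partial_{\rm red}D)=0$. If also $n=2$, then $\partial D=\partial_{\rm red}D$.*

### Relation to [KSS]

There $R=\beta/k$ with $\beta<j$, and $k$ is required to satisfy $k^n<C_{n,\beta}\,b/M$. With their constant $C_{n,\beta}$, this reads
$$M<\theta_n bV(R),\qquad \theta_n=(2/3)^{n/2}J_{n/2}(2j/3)/J_{n/2}(j)<1 .$$
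Together with the left inequality in (1), it gives $(\varepsilon/R)^n<|B_1|/C_n$. For large $C_n$ we therefore have $3\varepsilon<R$. Since $\varphi$ decreases, we also have
$$V(R-\varepsilon)\ge(1-\varepsilon/R)^nV(R)\ge\theta_nV(R).$$
So Theorem 1 proves [KSS, Theorem 1.5] on the whole range of $k$ given there.

The printed Theorem 7.6 differs from Theorem 1 in three places. Section 5 shows by counterexample that a correction is needed in each.

1. It omits the term $\sup g$ in (1). This term disappears if $g=0$ on $B_{3\varepsilon}$, the ball carrying the mollified measure in [KSS]. Their Proposition 7.4 does assume that $g$ vanishes on the support of the measure.
2. The least value it allows for $C_n$ is too small. I do not compute $C_n$.
3. It asserts $\mathcal H(\partial D)<\infty$ for merely bounded $h$, even where $g$ vanishes. The argument in [KSS] gives local finiteness only in $\{g>0\}$. Part (b) proves finiteness for regular data, as their Theorem 1.5 states.

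### What is new

The proof in [KSS] occupies Sections 3–7 and Appendices A–C. We make three replacements.

- A linear barrier gives $D\Subset B_R$. It replaces the comparison theory of minimisers, rearrangement with its equality case, and the computation of radial minimisers.
- One upper bound for the measure $Lu+m$ gives continuity, the Lipschitz bound, convergence of the potentials and the inclusion $\operatorname{supp}\mu\subset D$.
- The observation that $g^2\chi_D$ has bounded variation identifies the boundary measure. It replaces linear nondegeneracy, the two density estimates, the lower bound for $\Delta u$, and the representation results imported from [AC].

The functional, the mollification and the reduction (3) below are as in [KSS]. The upward variation in Step 2 is due to Briançon, Hayouni and Pierre [BHP], and the downward one is used as in Bucur [B]. The barrier is related to a criterion of Larson recorded in [GaS]. The compactness argument in Lemma 2 is standard since [AC].

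### Results quoted

Besides basic elliptic theory and measure theory, we use two textbook facts.

**Densities** [AFP, Theorem 2.56]. Let $\tau$ be a Radon measure and $A$ a Borel set. If $\tau(B_r(x))\le Cr^s$ for each $x\in A$ and all small $r$, then $\tau(A)\le C'\mathcal H^s(A)$. If instead $\tau(B_r(x))\ge cr^s$, then $\mathcal H^s(A)\le C'\tau(A)$.

**Federer–Vol'pert** [AFP, Theorem 3.78]. Let $F\in BV$. At $\mathcal H$-almost every $x$, the functions $F(x+r\,\cdot)$ converge in $L^1_{\rm loc}$ as $r\to0$. The limit is either constant, or takes two different constant values on the two sides of a hyperplane through $0$. Up to an $\mathcal H$-null set, the points of the second kind (jump points) lie on countably many $C^1$ graphs.

Parts (a) and (b) use no theorem about free boundaries. Part (c) uses one, "flatness implies $C^{1,\alpha}$", stated in Section 4. The proof in [KSS] also imports this, taking its whole regularity statement from [GS].

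Below, $c(n)$ and $C(n)$ depend only on $n$, while $c$ and $C$ may depend on the data.

## 2. Construction of $D$ and proof of (a)

### Step 1. A minimiser with compact support

Put $a_r=\chi_{B_r}/V(r)$ and $m=\mu*a_\varepsilon$. Then $m$ is bounded and supported in $\overline B_{2\varepsilon}$, and $\int m\ge M$. By the mean value property,
$$\Psi*m=\Psi*\mu\quad\text{outside }\overline B_{2\varepsilon}.\tag{2}$$

Since $kR<j$, the form $Q(v,w)=\int(\nabla v\cdot\nabla w-k^2vw)$ is coercive on $H^1_0(B_R)$. By the direct method, with Fatou's lemma for the last term,
$$\mathcal J(v)=Q(v,v)+\int\big(2(h-m)v+g^2\chi_{\{v>0\}}\big)$$
has a minimiser $u$ among nonnegative $v\in H^1_0(B_R)$. Extend $u$ by zero and put $D=\{u>0\}$.

By (1), there is $\rho\in(\varepsilon,R-\varepsilon)$ with $M\le bV(\rho)$. Let $z$ be the continuous radial function that vanishes for $|x|\ge\rho$ and satisfies
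$$|\partial B_t|\,\varphi(t)^2z'(t)=\int_{B_t}(a_\rho-a_\varepsilon)\varphi=\frac{V(t)}{V(\rho)}-\min\Big\{\frac{V(t)}{V(\varepsilon)},1\Big\},\qquad 0<t\le\rho .$$
The right side is nonpositive and vanishes at $t=\rho$. So $p=\varphi z$ is nonnegative and $C^1$, and
$$Lp=\varphi^{-1}\operatorname{div}(\varphi^2\nabla z)=a_\rho-a_\varepsilon .$$
The barrier $w=\mu*p\ge0$ belongs to $C^1_c(B_R)$ and satisfies $Lw=\mu*a_\rho-m\le h-m$.

Let $\psi=(u-w)_+$. Passing from $u$ to $\min(u,w)=u-\psi$ does not enlarge the positivity set. Hence
$$0\ge\mathcal J(u)-\mathcal J(u-\psi)\ge Q(\psi,\psi)+2\int(h-m-Lw)\psi\ge Q(\psi,\psi).$$
Therefore $u\le w$. In particular, $u$ is bounded and has compact support in $B_R$.

Put $f=h-m-k^2u\in L^\infty(B_R)$. In the same class, $u$ also minimises
$$I(v)=\int\big(|\nabla v|^2+2fv+g^2\chi_{\{v>0\}}\big),\tag{3}$$
because $I(v)=\mathcal J(v)+k^2\int(v-u)^2-k^2\int u^2$.

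### Step 2. Two variations

Define distributions with compact support in $B_R$ by
$$\nu=\Delta u-f\chi_D,\qquad \sigma=Lu+m=\nu+h\chi_D+m\chi_{D^c}.\tag{4}$$
Let $0\le\xi\in C_c^\infty(B_R)$ and $t>0$.

*Downward.* The inequality $I(u)\le I((u-t\xi)_+)$ reads
$$\int_{\{0<u\le t\xi\}}(|\nabla u|^2+g^2)\le\int_{\{u>t\xi\}}\big(t^2|\nabla\xi|^2-2t\nabla u\cdot\nabla\xi\big)-2\int f\min(u,t\xi).$$
By dominated convergence, the right side is $2t\langle\nu,\xi\rangle+o(t)$ as $t\to0$. So $\nu$ and $\sigma$ are finite measures with $0\le\nu\le\sigma$.

Taking $\xi=1$ on $\operatorname{supp}u$ and using $2g|\nabla u|\le|\nabla u|^2+g^2$, we also get
$$\int g\,|\nabla\min(u/t,1)|\le C\quad\text{for small }t.$$
Thus $\min(u/t,1)$ is bounded in $W^{1,1}$ under (G1), and $g^2\min(u/t,1)$ is bounded in $W^{1,1}$ under (G2). Letting $t\to0$ gives
$$\chi_D\in BV\ \text{ under (G1)},\qquad g^2\chi_D\in BV\ \text{ under (G2)}.\tag{5}$$

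*Upward.* The inequality $I(u)\le I(u+t\xi)$ gives
$$2t\Big(\int\xi\,d\sigma-\int h\xi\Big)\le t^2\int|\nabla\xi|^2+\int_{\{\xi>0\}}g^2 .$$
Optimising in $t$, we obtain
$$\int\xi\,d\sigma\le\int h\xi+\|\nabla\xi\|_{L^2}\,\|g\|_{L^2(\{\xi>0\})}.\tag{6}$$
A standard cutoff now yields
$$\sigma(B_r(x))\le C(n)\,r^{n-1}\Big(b_0r+\sup_{B_{2r}(x)}g\Big)\qquad\text{if }B_{2r}(x)\subset B_R.\tag{7}$$

### Step 3. Consequences of the bound (7)

*Potentials.* If a measure $\tau$ satisfies $\tau(B_t(x))\le At^{n-1}$ for all $t>0$, then summing over dyadic annuli gives
$$\int_{B_t(x)}|x-y|^{3/2-n}\,d\tau(y)\le C(n)A\,t^{1/2}.\tag{8}$$
By (7) and compactness of the support, this applies to $\sigma$, uniformly in $x$.

Every $\Psi$ is smooth away from $0$ and is $O(|x|^{3/2-n})$ at $0$. So $\Psi*\sigma$ converges absolutely everywhere. It is continuous, being a locally uniform limit of potentials with continuous truncated kernels. Since $u$ has compact support,
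$$u=-\Psi*Lu=\Psi*m-\Psi*\sigma.\tag{9}$$
We take this continuous representative of $u$. Then (9) holds everywhere and $D$ is open. The variations $u\pm t\xi$ with $\xi\in C_c^\infty(D)$ give $\Delta u=f$ in $D$. Hence $\nu$ is carried by $\partial D$.

*A local decomposition.* Suppose $B_{3r}(x)\subset B_R$. Let $G$ be the Green function of $-\Delta$ in $B=B_{5r/2}(x)$, and let $P=\int_BG(\cdot,y)\,d\sigma(y)$. We have
$$G(y',y)\le C(n)r^{1/2}|y'-y|^{3/2-n}.$$
Estimate (8) applies to $\sigma\lfloor B$ at each point of $B$, with $A=C(n)(b_0r+\sup_{B_{3r}(x)}g)$. Indeed, (7) handles radii up to $r/4$, and $C(n)$ balls of that radius cover $B$. Thus $P$ is continuous, and in $B$
$$0\le P\le C(n)\,r\Big(b_0r+\sup_{B_{3r}(x)}g\Big),\qquad-\Delta(u+P)=m+k^2u.\tag{10}$$

*The inner inclusion.* Take $x=0$ and $r=\varepsilon$. The function $u+P$ is nonnegative and satisfies $-\Delta(u+P)\ge m$. So on $\overline B_{2\varepsilon}$,
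$$u+P\ge\int G(\cdot,y)m(y)\,dy\ge c(n)\varepsilon^{2-n}M .$$
If $C_n$ is large, (1) and (10) give $u>0$ on $\overline B_{2\varepsilon}$. By (2), (4) and (9), it follows that
$$\sigma=h\chi_D+\nu,\qquad\Psi*\sigma=\Psi*\mu\ \text{ on }\mathbb R^n\setminus D.\tag{11}$$

*The Lipschitz bound.* If $u(x)=0$, then (10) and Harnack's inequality with bounded right side, applied to $u+P$, give
$$\sup_{B_{2r}(x)}u\le C\big(P(x)+r^2\big)\le Cr\Big(r+\sup_{B_{3r}(x)}g\Big).$$
Let $y\in D$ with $d=d(y):=\operatorname{dist}(y,D^c)$ small. Apply this estimate with $r=d$ at a nearest zero of $u$. The interior gradient estimate in $B_d(y)$ then gives
$$|\nabla u(y)|\le C\Big(d+\sup_{B_{4d}(y)}g\Big).\tag{12}$$
Hence $u$ is Lipschitz.

*Connectedness.* If a component $D'$ of $D$ missed $\overline B_{2\varepsilon}$, then deleting it would lower $\mathcal J$ by $\mathcal J(u\chi_{D'})>0$. So $D$ is connected.

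In view of (11), it remains to prove that $\nu=g\,\mathcal H\lfloor\partial D$.

### Step 4. Blow-ups

Near $\partial D$ we have $m=0$ and $f\ge b/2$. So $u$ is subharmonic there, by (4).

We first use Caffarelli's maximum principle argument from the obstacle problem. For $y\in D$ near $\partial D$ and small $r$, the function $u-\frac b{4n}|\cdot-y|^2$ is subharmonic in $D\cap B_r(y)$. It is positive at $y$ and negative on $\partial D$, so it is positive somewhere on $\partial B_r(y)$. Letting $y\to x\in\partial D$ gives
$$s(r):=\sup_{B_r(x)}u\ge\frac b{4n}r^2\qquad(x\in\partial D,\ r\le r_0).\tag{13}$$

On the other hand, subharmonicity gives $s(r)\le s(2r)\,|D\cap B_{2r}(x)|/|B_r|$. If $D$ had density zero at $x$, then $s(r)\le s(2r)/8$ for all small $r$. This would give $s(r)=O(r^3)$, contrary to (13). Thus
$$D\text{ has positive upper density at every point of }\partial D.\tag{14}$$

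**Lemma 2.** *Let $x\in\partial D$ be a Lebesgue point of $g^2$ with $\gamma=g(x)>0$. Put $u_r(y)=u(x+ry)/r$. Let $U$ be a blow-up at $x$, that is, a locally uniform limit of $u_r$ along some sequence $r\to0$. Then:*

1. *$\chi_{\{u_r>0\}}\to\chi_{\{U>0\}}$ in $L^1_{\rm loc}$ along that sequence.*
2. *$U$ is harmonic in $\{U>0\}$, and $|\{U=0\}|>0$.*
3. *If $\{U>0\}=\{y\cdot e>0\}$ up to a null set, where $|e|=1$, then $U=\gamma(y\cdot e)_+$.*

*Proof.* For a ball $B$, put $E_B(v)=\int_B(|\nabla v|^2+\gamma^2\chi_{\{v>0\}})$. If $v\ge0$ and $v-u_r\in H_0^1(B)$, then minimality for (3) gives
$$E_B(u_r)\le E_B(v)+Cr\int_B|v-u_r|+\int_B|g^2(x+ry)-\gamma^2|\,dy.\tag{15}$$

Let $W\ge0$ be Lipschitz, with $W-U$ compactly supported in $B$. Take $v=\eta W+(1-\eta)u_r$, where $\eta\in C_c^\infty(B)$, $0\le\eta\le1$, and $\eta=1$ on $\operatorname{supp}(W-U)$. Then $(W-u_r)\nabla\eta\to0$ uniformly. Hence
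$$\limsup E_B(u_r)\le E_B(W)+C\,|B\cap\{\eta<1\}|,$$
with $C$ independent of $\eta$. Let $\eta\uparrow\chi_B$. Each of the two terms of $E_B$ is lower semicontinuous, so $E_B(U)\le E_B(W)$.

Taking $W=U$ shows that each term converges. In particular, $|B\cap\{u_r>0\}|\to|B\cap\{U>0\}|$. Since $\chi_{\{u_r>0\}}\to1$ on $\{U>0\}$, assertion 1 follows.

The function $U$ is subharmonic, as a limit of subharmonic functions. In any open set where $U>0$ almost everywhere, the competitors $U+t\xi$ with $t,\xi\ge0$ show that it is also superharmonic, hence harmonic. That open set cannot be $\mathbb R^n$, since $U\ge0=U(0)$ would then force $U\equiv0$. This proves assertion 2.

In assertion 3, $U$ is Lipschitz, harmonic in the half-space and zero outside it. Odd reflection and Liouville's theorem give $U=q(y\cdot e)_+$ with $q>0$. For $\xi\in C_c^\infty(B)$, minimality gives
$$0=\frac d{dt}\Big|_{t=0}E_B\big(q(y\cdot e+t\xi)_+\big)=(q^2+\gamma^2)\int_{e^\perp}\xi+2q^2\int_{\{y\cdot e>0\}}\partial_e\xi=(\gamma^2-q^2)\int_{e^\perp}\xi .$$
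So $q=\gamma$. ∎

### Step 5. The boundary measure

Let $S=\partial D\cap\{g>0\}$. Apply the Federer–Vol'pert theorem to the function in (5). At $\mathcal H$-almost every $x\in S$, Lemma 2 applies, and $\chi_{\{u_r>0\}}$ converges as $r\to0$ to $0$, to $1$, or to the indicator of a half-space.

The limit $0$ is excluded by (14), and the limit $1$ by Lemma 2. So $x$ is a jump point, and by Lemma 2 and Arzelà–Ascoli,
$$u_r\to g(x)(y\cdot e)_+\quad\text{as }r\to0.\tag{16}$$
Taking Laplacians, the positive measures $r^{1-n}\nu(x+r\,\cdot)$ converge weakly to $g(x)\,\mathcal H\lfloor e^\perp$. Therefore
$$\frac{\nu(B_r(x))}{\omega_{n-1}r^{n-1}}\to g(x)\quad\text{for $\mathcal H$-almost every }x\in S,$$
where $\omega_{n-1}$ is the volume of the unit ball of $\mathbb R^{n-1}$.

By (7), $\nu\ll\mathcal H$. Also, $\mathcal H$-almost all of $S$ lies on countably many $C^1$ graphs. Differentiating $\nu$ with respect to surface measure on each graph gives
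$$\nu\lfloor S=g\,\mathcal H\lfloor S .$$

Under (G2) we must still check that $\nu(\{g=0\})=0$.

- At points of $Z\cap\{g=0\}$, (7) gives $\nu(B_r(x))\le Cr^{n-1+\alpha}$. Since $\mathcal H^{n-1+\alpha}(Z)=0$, this set is $\nu$-null.
- In the open set $B_R\setminus\overline{\{g>0\}}$, (6) gives $0\le\sigma\le h$. So $u\in W^{2,2}_{\rm loc}$ there, and $\Delta u=0$ almost everywhere on $\{u=0\}$. Hence $\nu=0$ in that set.

Thus $\sigma=\sigma_D$, and (a) follows from (11). ∎

## 3. Proof of (b)

By (a), $\mathcal H(\partial D\cap\{g\ge\tau\})<\infty$ for every $\tau>0$. This settles the case where $g$ is locally bounded away from zero.

The rest of this section concerns zeros of $g$, which the finiteness argument in [KSS] does not cover. Assume that $g\in C^{1,1}$ and $h$ is Lipschitz. As in the obstacle problem [C], we differentiate the equation. We work in a small neighbourhood of $\partial D$, where $f$ is Lipschitz.

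A nonnegative $C^{1,1}$ function satisfies $|\nabla g|\le C\sqrt g$ locally. By Taylor's formula,
$$|g(y)-g(x)|\le\tfrac12g(x)+C|y-x|^2.\tag{17}$$

By (12), $|\nabla u|\le K(g+d)$ in $D$ for some constant $K$. Put $v=(|\nabla u|-Kg)_+$ in $D$ and $v=0$ elsewhere. Then $0\le v\le Kd$, so $v$ is continuous.

In $D$, the function $v$ is the supremum of $0$ and the functions $\partial_eu-Kg$ with $|e|=1$. Their Laplacians are at least $-A$ for some $A>0$. Outside $D$, $v$ takes its minimum value. Thus $v+A|y|^2/2n$ satisfies the local sub-mean inequality at every point. So $\lambda=\Delta v+A$ is a positive measure, finite after shrinking the neighbourhood.

We claim that, for a small fixed $\delta>0$,
$$\lambda(B_{2r}(x))\ge cr^{n-1}\quad\text{if }x\in\partial D,\ \ 0<r\le\delta,\ \ g(x)\le\delta r.\tag{18}$$
Indeed, (17) gives $g\le C\delta r$ on $B_r(x)$, while (13) gives $\sup_{D\cap B_r(x)}|\nabla u|\ge br/4n$. So $\sup_{B_r(x)}v\ge br/8n$ if $\delta$ is small.

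Let $\bar v(t)$ be the mean over $\partial B_t(x)$ of the nonnegative subharmonic function $v+A|\cdot-x|^2/2n$. Then $\bar v(2r)\ge cr$ and $\bar v(t)\le Ct$. For a small fixed $\theta>0$,
$$\frac{cr}2\le\bar v(2r)-\bar v(\theta r)=\int_{\theta r}^{2r}\frac{\lambda(B_t(x))}{|\partial B_t|}\,dt\le Cr^{2-n}\lambda(B_{2r}(x)).$$
This proves (18), and hence $\mathcal H(\partial D\cap\{g=0\})<\infty$.

Finally, let $x\in\partial D$ with $0<g(x)<\tau$, and take $r=g(x)/\delta$. If $\tau$ is small, then $r\le\delta$, and (17) gives $g(x)/4\le g\le2g(x)$ on $B_{20r}(x)$. By (a), (7) and (18),
$$\mathcal H(\partial D\cap B_{10r}(x))\le\frac{4\,\sigma(B_{10r}(x))}{g(x)}\le Cr^{n-1}\le C\lambda(B_{2r}(x)).$$
Vitali's covering lemma, applied to the balls $B_{2r}(x)$, gives $\mathcal H(\partial D\cap\{0<g<\tau\})<\infty$. ∎

## 4. Proof of (c)

We use the flatness theorem of Alt and Caffarelli [AC], in the form proved in [DET, §§6–7].

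> **Flatness theorem.** Let $g$ be Hölder continuous and bounded between positive constants on a ball $\Omega$. Put $E^g_B(v)=\int_B(|\nabla v|^2+g^2\chi_{\{v>0\}})$. Let $u\ge0$ be Lipschitz, and suppose that, for some $\kappa$,
> $$E_B^g(u)\le(1+\kappa r)E_B^g(v)$$
> for all balls $B\Subset\Omega$ of radius $r$ and all $v\ge0$ with $v-u\in H_0^1(B)$. If some blow-up at $x\in\Omega\cap\partial\{u>0\}$ equals $g(x)(y\cdot e)_+$ with $|e|=1$, then $\partial\{u>0\}$ is a $C^{1,\alpha'}$ hypersurface near $x$, for some $\alpha'>0$.

Our $u$ satisfies the inequality in small balls. Indeed, (3) and Poincaré's inequality give
$$E^g_B(u)-E^g_B(v)\le C\int_B|u-v|\le Cr\int_B(|\nabla u|+|\nabla v|)\le Cr\big(E_B^g(u)+E_B^g(v)\big).$$

Call $x\in\partial D$ *flat* if it has a blow-up $g(x)(y\cdot e)_+$. Near a flat point, $\partial D$ is a $C^{1,\alpha'}$ graph, and by Lemma 2 the set $D$ occupies exactly one side of it. So flat points belong to $\partial_{\rm red}D$. Conversely, $D$ blows up to a half-space at each point of $\partial_{\rm red}D$, so these points are flat by Lemma 2. By (16), $\mathcal H$-almost every point of $\partial D$ is flat.

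It remains to show that every boundary point is flat when $n=2$. We use Weiss's argument [W]. Translate the point to $0$, put $\gamma=g(0)$, and let $\alpha\le1$ be a Hölder exponent of $g$. Compare $u$ with the one-homogeneous extension of $u|_{\partial B_r}$. By (15), with $\partial_T$ the tangential derivative,
$$E_{B_r}(u)\le\frac r2\int_{\partial B_r}\Big(|\partial_Tu|^2+\frac{u^2}{r^2}+\gamma^2\chi_D\Big)+Cr^{2+\alpha}.$$
The function $\mathcal W(r)=r^{-2}E_{B_r}(u)-r^{-3}\int_{\partial B_r}u^2$ is bounded and locally Lipschitz. Differentiating and using the last inequality gives
$$\mathcal W'(r)\ge r^{-2}\int_{\partial B_r}\Big(\partial_ru-\frac ur\Big)^2-Cr^{\alpha-1}\quad\text{for almost every small }r.$$
So $\int|y|^{-4}(y\cdot\nabla u-u)^2\,dy$ converges near $0$. This integral is invariant under the rescaling $u\mapsto u_r$. Hence every blow-up satisfies $y\cdot\nabla U=U$.

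By (14) and Lemma 2, some blow-up is nonzero. Write it as $U=|y|\,a(\vartheta)$ in polar coordinates. By Lemma 2, the set $\{a>0\}$ does not have full measure in the circle, and $a''+a=0$ on it. Its components are therefore arcs of length $\pi$, and there is exactly one. By Lemma 2 again, the point is flat. This completes the proof of Theorem 1. ∎

## 5. The three corrections are necessary

This section is not used in the proof. Each example satisfies the printed hypotheses of [KSS, Theorem 7.6] and violates its conclusion.

### The mass must depend on $g$

Let $D\Subset B_R$ be a hybrid quadrature domain and let $x\notin\overline D$. Subtracting the quadrature identities at $x$ for $\Psi$ and for $\Psi+\varphi(x-\cdot)$ gives $\int\varphi\,d\mu=\int\varphi\,d\sigma_D$.

Take $\mu$ uniform on $B_{\varepsilon/2}$ and $g\equiv\gamma$. Radial projection maps $\partial D$ onto $\partial B_{\varepsilon/2}$ without increasing distances. So
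$$M\ge\varphi(R)\,\gamma\,\mathcal H(\partial D)\ge c(n,\beta)\,\gamma\,\varepsilon^{n-1}.$$
This fails for large $\gamma$. It also shows that the extra term in (1) has the right order.

### A uniqueness lemma

The other two examples have $n=2$ and $g=0$. They use an argument going back to Sakai [S].

**Lemma 3.** *Let $h>0$ and $\mu$ be bounded functions. Let $u\ge0$ have compact support, with $Lu=h\chi_D-\mu$ and $D\subset B_{j/k}$. Suppose that $u=0$ on a connected open set $\Omega$ that equals $D^c$ up to a null set. Then every quadrature domain $D'\Subset B_R$ for $\mu$ with densities $(0,h)$ equals $D$ up to a null set.*

*Proof.* Take $\Psi$ real. The function $u'=\Psi*(\mu-h\chi_{D'})$ vanishes off $D'$, and $L(u'-u)=h(\chi_{D'}-\chi_D)\ge0$ in $D'$. Since $kR<j$, the maximum principle gives $u'\le u$.

In $\Omega$ we thus have $u'\le0$ and $\Delta u'\ge h\chi_{D'}\ge0$. As $u'$ vanishes far away, it vanishes throughout $\Omega$. So $D'\cap\Omega=\emptyset$. Finally, $0=\int\varphi\,L(u-u')=\int_{D\setminus D'}h\varphi$. ∎

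### The constant $C_2$ must be enlarged

The least value allowed in [KSS] is $C_2=12\pi J_1(j)/J_1(j/3)<17\pi$. Also $\theta_2>0.73$.

Take $h=1$, $k=1/4$, $R=5\varepsilon$, $|x_0|=0.9\varepsilon$ and $\mu=V(4.2\varepsilon)\,a_{\varepsilon/20}(\cdot-x_0)$. As $\varepsilon\to0$, we have $M/(\pi\varepsilon^2)\to17.64$. This lies between $17$ and $25\theta_2$, so the printed hypotheses hold for small $\varepsilon$.

Apply Lemma 3 to $V(4.2\varepsilon)\,p(\cdot-x_0)$, where $p$ is built as in Step 1 with radii $\varepsilon/20$ and $4.2\varepsilon$. Up to a null set, the only possible domain is $B_{4.2\varepsilon}(x_0)$. It is not contained in $B_R$.

### Bounded $h$ does not give finite boundary measure

Let $h_0=\max(\frac12,\,2-1/|x|)$ on $B_1$. For a small $\varepsilon$, let $\mu$ be uniform on $B_{\varepsilon/2}$ with mass $\int_{B_1}h_0$. Consider the radial solution of $\Delta u_0=h_0\chi_{B_1}-\mu$ that vanishes outside $B_1$. It is positive in $B_1$ and equals $\frac12(1-|x|)_+^2$ near $\partial B_1$.

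Suppose inductively that $D_i=\{u_i>0\}$ is bounded by a smooth Jordan curve $\Gamma_i$, and that $u_i=\frac12(d_i)_+^2$ near $\Gamma_i$. Here $d_i$ is the signed distance, positive inside. Let $s$ be the arclength coordinate of the nearest point of $\Gamma_i$. Fix a small absolute constant $\eta>0$. Put $\delta=\mathcal H(\Gamma_i)/(2\pi N)$ with $N$ a large integer, and define
$$\Gamma_{i+1}=\{d_i=\eta\delta\sin(s/\delta)\},\qquad T_i=\{|d_i|\le2\delta\}.$$
After magnification by $1/\delta$, the two curves converge locally smoothly, as $N\to\infty$, to a line and the graph of $\eta\sin$. So for large $N$ we have $\mathcal H(\Gamma_{i+1})\ge(1+\eta^2/8)\mathcal H(\Gamma_i)$ and, with an absolute constant $C$,
$$|\nabla^l(d_{i+1}-d_i)|\le C\eta\,\delta^{1-l}\quad\text{on }T_i,\qquad l=0,1,2.$$

Fix a cutoff $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $\Phi=d_i+\zeta(d_i/\delta)(d_{i+1}-d_i)$. Define $u_{i+1}=\frac12\Phi_+^2$ on $T_i$ and $u_{i+1}=u_i$ elsewhere. On $T_i\cap D_{i+1}$,
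$$\Delta u_{i+1}=|\nabla\Phi|^2+\Phi\Delta\Phi\in[\tfrac12,2].$$
This completes the induction step.

Choose the strips $T_i$ nested, with widths and areas tending to zero. By lower semicontinuity of perimeter, we can also arrange that any set differing from $D_i$ only within $T_i$ has perimeter at least $\mathcal H(\Gamma_i)-1$.

Let $D$ and $\Omega$ be the increasing unions of the inner and outer components of $\mathbb R^2\setminus T_i$. Then $D$ has infinite perimeter and $\Omega$ is connected. The uniform limit $u$ of the $u_i$ vanishes on $\Omega$ and solves $\Delta u=h_\infty\chi_D-\mu$ with $\frac12\le h_\infty\le2$.

For small $k$, put $h=h_\infty+k^2u\in[\frac12,3]$. The printed hypotheses hold when $\varepsilon$ and $k$ are small. By Lemma 3, every open set $D'\Subset B_R$ satisfying the quadrature identity has infinite perimeter. Hence $\mathcal H(\partial D')=\infty$.
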